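# Stability with Overlapping Coalitions Is Provably Intractable

Claude

*Autonomous unpublished manuscript*

## Abstract

When agents can divide their resources among several coalitions, stability depends on how a deviator is treated by his remaining partners. Chalkiadakis, Elkind, Markakis, Polukarov, and Jennings (2010) captured three possible reactions by the conservative, the refined and the optimistic core, and asked how hard it is to decide whether these cores are non-empty. We answer this question for their threshold task games. For the refined and the optimistic core, the problem is complete for $\mathrm{NEXP}^{\mathrm{NP}}$, the second level of the exponential hierarchy, even with three agents. It follows, without any complexity assumption, that there is neither a polynomial-time algorithm nor a balancedness criterion with short certificates. Three agents are necessary for the refined core, which is never empty with two. We also show that both problems are $\Sigma_2^p$-complete for unary inputs, and that the problem for the conservative core is $\Delta_2^p$-complete. Finally, we prove a conjecture of Elkind, Chalkiadakis, and Jennings (2008) on weighted voting games with coalition structures.

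## 1. Introduction

In many multiagent systems, an agent works on several projects at once. *Overlapping coalition formation (OCF) games*, introduced by Chalkiadakis et al. (2010), model this by letting each agent spread his resources over several coalitions, each of which divides its own earnings. A dissatisfied agent can then leave some coalitions and stay in others. He may expect nothing from the coalitions in which he stays, or his old share from those he leaves intact, or whatever remains once his partners are paid. These expectations lead to the *conservative*, *refined* and *optimistic* cores (the c-core, r-core and o-core).

The basic question about each of these concepts is which games have a stable outcome. For the c-core, Chalkiadakis et al. give a balancedness condition in the style of Bondareva (1963) and Shapley (1967). They also give a pseudopolynomial algorithm for *threshold task games* (TTGs), which are specified by a weight for each agent and a list of task sizes and utilities. As future work, they ask for similar characterizations of the other two cores, and for the complexity of deciding non-emptiness.

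We determine this complexity for all three cores. Every hardness result in the following table holds for three agents.

| Non-emptiness in TTGs | Unary input | Binary input |
|---|---|---|
| c-core | in P (Chalkiadakis et al., 2010) | $\Delta_2^p$-complete |
| r-core | $\Sigma_2^p$-complete | $\mathrm{NEXP}^{\mathrm{NP}}$-complete |
| o-core | $\Sigma_2^p$-complete | $\mathrm{NEXP}^{\mathrm{NP}}$-complete |

A three-agent TTG is just an unbounded knapsack instance together with three capacities, and the existence of a c-stable outcome is decided by one inequality among four knapsack optima. Yet as soon as deviators may keep the agreements they have not touched, the question becomes provably intractable. Moreover, the balancedness theory does not carry over: no condition that quantifies over polynomial-size collections of coalitions and compares their optimal values can characterize the stable games (Corollary 1).

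The difficulty lies in the choice of the coalition structure. In our games there is only one efficient multiset of tasks, and the total payoff of every agent in a stable outcome is known in advance. What remains is to split the contributions and payoffs among the tasks so that nobody wants to walk away from a subset of them. We show that this can require exponentially many different agreements, which can be forced to encode a computation.

Sections 2 and 3 give the background, and Section 4 the upper bounds. Sections 5 and 6 develop two tools, which we combine in Section 7 to prove the main theorem. Section 8 treats the c-core and the non-overlapping core.

## 2. Preliminaries

We use the model of Chalkiadakis et al. (2010), measuring contributions in units of weight.

**Definition 1.** *A TTG consists of a set $N$ of agents with weights $w_i$, and a list of task types, each with a size and a utility. All these numbers are positive integers. A coalition is a vector of non-negative contributions. Its value is the largest utility of a task whose size is at most the total contribution, or $0$ if there is no such task.*

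Each task type can be performed any number of times. We write $W=w(N)$, and $U(Y)$ for the largest total utility of a multiset of tasks of total size at most $Y$.

An *outcome* is a finite list of coalitions with a division of their values. Agent $i$ contributes $a_{ic}\ge0$ to coalition $c$ and receives $x_{ic}\geq 0$ from it, where $\sum_c a_{ic}\le w_i$, and $x_{ic}=0$ if $a_{ic}=0$. His total payoff is $p_i$. For a set $A$ of coalitions we write $a_i(A)=\sum_{c\in A}a_{ic}$ and $a_J(A)=\sum_{i\in J}a_i(A)$, and similarly for $x$.

**Definition 2.** *In a deviation, the members of a set $J$ reallocate their weights, while all contributions of the other agents stay fixed. The deviators obtain the full value of each coalition consisting of deviators only. From a coalition that contains a non-deviator, they obtain*

- *nothing, in a c-deviation;*
- *their old payoffs if the coalition is unchanged and nothing otherwise, in an r-deviation;*
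- *its new value minus the non-deviators' old payoffs from it, if this is positive, in an o-deviation.*

*A deviation is profitable if every member of $J$ can be made strictly better off, each coalition's proceeds being shared among its contributors. The c-core, r-core and o-core consist of the outcomes that admit no profitable deviation of the respective kind.*

We call these outcomes c-stable, r-stable and o-stable. They are individually rational, and o-core $\subseteq$ r-core $\subseteq$ c-core (Chalkiadakis et al., 2010, Theorem 5).

**Lemma 1.** *In an r-stable outcome, every $J\subseteq N$ and every set $A$ of coalitions satisfy*
$$U\big(w(J)-a_J(A)\big)\le p(J)-x_J(A).$$
*In particular, $p(N)=U(W)$.*

*Proof.* Agents whose entire weight lies in $A$ contribute to neither side, so we may remove them from $J$. The others can leave the coalitions in $A$ unchanged and pool their remaining weight to perform an optimal multiset of tasks. If each contributes to every new task in proportion to his pooled weight, they can share the proceeds arbitrarily. This is profitable whenever the inequality fails. □

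Recall that $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$ and $\Sigma_2^p=\mathrm{NP}^{\mathrm{NP}}$. The class $\mathrm{NEXP}^{\mathrm{NP}}$ is the exponential analogue of $\Sigma_2^p$. Its languages are defined by conditions $\exists y\,\forall z$ over strings of length $2^{\mathrm{poly}}$, followed by a deterministic computation of length $2^{\mathrm{poly}}$. All reductions are polynomial-time many-one reductions.

## 3. Related Work

Chalkiadakis et al. (2010) show that verifying a *given* outcome of a TTG is coNP-complete, and strongly so for the r-core and the o-core. Zick, Markakis, and Elkind (2014) unify the three cores through arbitration functions, and use linear programming to characterize when a *given* coalition structure can be made r-stable. Zick, Chalkiadakis, Elkind, and Markakis (2019) obtain algorithms for discrete OCF games with tree-like interaction, and show that linear bottleneck games have a non-empty o-core. These results leave open the complexity of non-emptiness in TTGs, where the structure has to be chosen as well.

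For the usual compact representations of coalitional games, core non-emptiness lies low in the polynomial hierarchy. It is coNP-complete for graph games (Deng & Papadimitriou, 1994), $\Delta_2^p$-complete for general games with coalition structures (Greco, Malizia, Palopoli, & Scarcello, 2011), and $\Sigma_2^p$-complete for additive hedonic games (Woeginger, 2013). Higher complexity is known when goals are written in temporal logic (Gutierrez, Kowara, Kraus, Steeples, & Wooldridge, 2023), but there it is already present in deciding what one coalition can achieve. In a TTG, that question is in NP. Nor does a large number of tasks explain our result: bin packing with multiplicities in binary remains in NP, because few distinct bins suffice (Eisenbrand & Shmonin, 2006).

We use several standard devices. The digit encodings follow Garey and Johnson (1979), and the passage to exponential classes through succinct instances follows Papadimitriou and Yannakakis (1986). The problem in Section 6 is a variant of the subset sum interval problem of Eggermont and Woeginger (2013).

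## 4. Upper Bounds

We first observe that two agents can always reach an r-stable agreement.

**Proposition 1.** *Every TTG with two agents has a non-empty r-core.*

*Proof.* We may assume $U(W)>0$. Arrange an optimal multiset of tasks consecutively along $[0,W]$, extending the last one to $W$. Let agent 1 supply $[0,w_1]$ and agent 2 the rest. At most one coalition contains both agents. The coalitions of agent $i$ alone are worth at most $U(w_i)$, and $U(w_1)+U(w_2)\le U(W)$. Hence we can divide the value of the shared coalition, if any, so that $p_i\ge U(w_i)$ for both agents.

An agent who changes the shared coalition gets at most $U(w_i)$. A gain by an agent who leaves it unchanged, or by both agents together, would contradict optimality. □

**Proposition 2.** *Non-emptiness of the r-core, and of the o-core, is in $\Sigma_2^p$ for unary inputs and in $\mathrm{NEXP}^{\mathrm{NP}}$ for binary inputs.*

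*Proof.* Deleting coalitions of value $0$ creates no new deviation. We may therefore consider outcomes with at most $W$ coalitions, and deviations that form at most $W$ further coalitions. The value of a coalition is a step function of its total weight. Thus "there is an outcome such that no deviation is profitable" is an $\exists\forall$ sentence over the reals with addition and order, in which $J$ is encoded by the signs of $|N|$ variables. Its length is polynomial in the unary size of the game. Deciding such sentences is in $\Sigma_2^p$ (Sontag, 1985). For a binary input, we first rewrite it in unary. □

## 5. Programming a Threshold Task Game

We now show how to prescribe the behaviour of $U$ near the multiples of a large number $T$. Fix positive integers $Q,\ell_0,\Omega$ with $2(\ell_0-1)\ge Q+1$.

**Definition 3.** *A rule is a triple of integers $(\ell;s,t)$ with $\ell_0\le\ell\le Q$ and $|s|,|t|\le2\Omega$. We call $\ell$ its level, and abbreviate $(\ell_0;s,t)$ to $(s,t)$.*

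Intuitively, a rule says that weight $\ell T+s$ can earn $\ell T+t$. Exponentially many rules can be realized by polynomially many task types.

**Lemma 2.** *Suppose we are given a list of rules, and a nondeterministic circuit that accepts further rules of level $\ell_0$. In polynomial time we can construct an integer $T\ge4Q\Omega$ and a list of task types, including the basic task $(T,T)$ and the task $(\ell T+s,\ell T+t)$ for each listed rule, with the following properties. Here $m$ and $M$ are integers.*

*(a) $U(mT+y)\ge mT+t$ for every rule $(\ell;s,t)$, every $m\ge\ell$ and every $y\ge s$.*

*(b) $U(Y)\ge Y+\Omega$ whenever $m\ge\ell_0$ and $(m-1)T+\Omega\le Y\le mT-2\Omega$.*

*(c) Let $M\le Q$ and $|y|<\Omega$. Consider a multiset of tasks with size at most $MT+y$ and utility greater than $MT-\Omega$. Either it consists of $M$ basic tasks, or it fires some rule $(\ell;s,t)$. This means that $s\le y$, its utility is $MT+t$, and it contains a task of size greater than $(\ell-1)T$. If $\ell>\ell_0$, it consists of that task and $M-\ell$ basic tasks.*

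*If all rules are listed, then all numbers are polynomial in $Q$ and $\Omega$.*

*Proof.* We may assume that the circuit consists of NAND gates and reads $s+2\Omega$ and $t+2\Omega$ in binary. Introduce a variable for each wire. Describe a gate with inputs $z_1,z_2$ and output $z_3$ by $z_1+z_2+2z_3+z'=3$, where $z'$ is new, and set the circuit's output to $1$. Finally, give each of these $n$ variables $z$ a complement $\bar z$, with $z+\bar z=1$.

Write the resulting system as $\sum_jA_{kj}z_j=b_k$ for $0\le k<k^*$, and put
$$d_j=B^{k^*}+\sum_kA_{kj}B^k,\qquad Z=nB^{k^*}+\sum_kb_kB^k,\qquad B=2n+4.$$
A non-negative integer solution of $\sum_jd_jz_j=Z$ has $\sum_jz_j\le n$, so no carries occur in base $B$. This single equation therefore has the same non-negative integer solutions as the system. Reading off the input bits gives coefficients $s_j,t_j\in[0,4\Omega]$ such that $(\sum s_jz_j-2\Omega,\ \sum t_jz_j-2\Omega)$ ranges, over these solutions, exactly over the accepted rules.

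Set $V=4\Omega Z$, $G=32(Q+1)ZV$ and $T=2GZ$. Besides the tasks named in the statement, create

- two *barriers* $\big((\ell_0-1)T+\Omega,\ \ell_0T-G/4\big)$ and $\big(\ell_0T-G/2,\ \ell_0T-\Omega\big)$;
- a *selector* $(\ell_0T-GZ-2\Omega,\ \ell_0T-VZ-2\Omega)$;
- a *small task* $(Gd_j+s_j,\ Vd_j+t_j)$ for each $j$.

The barriers and the selector have level $\ell_0$. If there is no circuit, take $Z=1$ and omit the selector and the small tasks.

For (a), add $m-\ell$ basic tasks either to the task of the rule, or to the selector and the small tasks of a solution. For (b), use the first barrier if $Y<mT-G/2$ and the second otherwise, again with basic tasks.

For (c), the multiset has size less than $(Q+1)T$. The utility of a small task is at most $2V/G$ times its size, so all small tasks together yield at most $G/8$. Call a task *large* if it is neither small nor basic. A large task of level $\ell$ has size at least $(\ell-1)T+\Omega$ and utility at most $\ell T+2\Omega$. Hence there is at most one large task.

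Let $\ell$ be its level, or $0$ if there is none, and let $k$ be the number of basic tasks. The size bound gives $\ell+k\le M$. If $\ell+k<M$, the utility is at most $(M-1)T+2\Omega+G/8<MT-\Omega$. Thus $\ell+k=M$.

With the first barrier, the utility is at most $MT-G/8$, which is too little. With the second barrier, a listed rule, or no large task, less than $G$ weight remains, so there is no small task. The second barrier then yields only $MT-\Omega$, and the other two cases are as claimed.

With the selector, less than $G(Z+1)$ weight remains, so the multiplicities $z_j$ of the small tasks satisfy $\sum d_jz_j\le Z$. If this inequality is strict, the small tasks yield at most $(V+4\Omega)(Z-1)<VZ$, which is too little. Otherwise they describe an accepted rule, and this rule is fired. □

## 6. From Quantified Formulas to Linear Constraints

An instance of MISSING SUM consists of $L$-bit numbers $B_1,\dots,B_q$ and a pattern in $\{0,1,*\}^L$. It is a "yes"-instance if some number $C$ matching the pattern is not a subset sum of the $B_j$. In the *succinct* version, $q$ and $L$ are given in binary, and a circuit computes each bit and each pattern symbol from its position.

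**Lemma 3.** MISSING SUM *is $\Sigma_2^p$-hard, and its succinct version is $\mathrm{NEXP}^{\mathrm{NP}}$-hard.*

*Proof.* Deciding $\exists y\,\forall z\,\neg\psi(y,z)$ for a 3-CNF formula $\psi$ is $\Sigma_2^p$-hard (Stockmeyer, 1976). Apply the usual reduction to subset sum in base $8$. Each literal gives a number with a $1$ in the digits of its variable and of its clauses, and each clause gives two numbers with a single $1$ in its digit. The target has $1$ in each variable digit and $3$ in each clause digit.

For each variable of $y$, add a digit in which only its positive literal has a $1$, and let the pattern allow $0$ or $1$ there. No carries occur, so the target corresponding to $y$ is a subset sum exactly when $\psi(y,\cdot)$ is satisfiable.

For a language in $\mathrm{NEXP}^{\mathrm{NP}}$, the Cook–Levin tableau of the rejecting computations is an exponentially long formula $\psi$ whose clauses are computable from their indices in polynomial time. Each digit above is then computable in polynomial time as well. □

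Stability imposes strict inequalities on contributions, because a task can be performed as soon as its size is reached. It imposes weak inequalities on payoffs. We therefore translate MISSING SUM into a system for *two* real assignments $f$ and $g$ to the same variables, with strict inequalities for $f$ and weak ones for $g$.

Put $B_{q+1}=2^L-1$ and $P=L+q+3$, and treat the pattern as number $0$. The variables are
$$e_0,\dots,e_P,\qquad v_{j,k}\ \ (0\le j\le q+1,\ 0\le k\le L),\qquad b_k,d_k\ \ (1\le k\le L),\qquad z.$$
The variable $u=e_P$ serves as a unit, and $e_0$ as a tolerance. Let $b_{j,k}$ stand for $0$, $u$ or $b_k$ according as the $k$th most significant symbol of number $j$ is $0$, $1$ or $*$. In the last case we call $k$ *free*. Put $\Delta_{j,0}=v_{j,0}$ and $\Delta_{j,k}=v_{j,k}-2v_{j,k-1}-b_{j,k}$. There are three kinds of constraints.

**(I)** The assignment $f$ satisfies
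$$0<e_0,\qquad 2e_{k-1}<e_k,\qquad -e_0<\Delta_{j,k}<e_0,\qquad u<2z+2v_{0,L},$$
and, for free $k$, $b_k<u+e_0$ and $b_k<d_k+e_0$.

**(II)** The assignment $g$ satisfies
$$\Delta_{j,k}=0,\qquad v_{q+1,L}\ge1,\qquad 2z+2v_{0,L}+u\le0,$$
and, for free $k$, $b_k\ge0$ and $b_k\ge d_k+u$.

**(III)** We have $f(\varphi)<0$ or $g(\varphi)\ge0$, for $\varphi=d_k$ with $k$ free, and for each *long form* $\varphi=z+\sum_{j\in X}v_{j,L}$ with $X\subseteq\{1,\dots,q\}$.

The constraints (I) can be written as $f(\varphi)<0$, and the constraints (II) as $g(\varphi)\ge\eta$ with $\eta\in\{0,1\}$. Apart from the long forms, each $\varphi$ is a sum of at most five signed variables, counted with repetition.

**Lemma 4.** *The system is solvable if and only if the instance is a "yes"-instance. In that case it has a solution with $|g(v)|\le2$ for every variable $v$.*

*Proof.* Suppose that $C$, with bits $C_k$, matches the pattern and is not a subset sum. Set $f(e_k)=3^{k-P}$, $f(b_k)=C_k$, $f(d_k)=C_k-f(e_0)/2$ and $f(z)=2/3-C$. With $F=1/(2^L-1)$, set $g(u)=F$, $g(e_k)=0$ for $k<P$, $g(b_k)=C_kF$, $g(d_k)=(C_k-1)F$ and $g(z)=-(C+1/2)F$. In both assignments, define the $v_{j,k}$ by $\Delta_{j,k}=0$.

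Only the long forms need checking. If $\sum_XB_j\le C-1$ then $f(\varphi)<0$, and if $\sum_XB_j\ge C+1$ then $g(\varphi)>0$.

Conversely, take a solution and put $e=f(e_0)$. Then $f(u)>2^Pe>0$, and $g(u)>0$ because $(2^L-1)g(u)\ge1$. Complete the pattern to a number $C$ by setting $C_k=0$ for a free $k$ if $f(d_k)<0$, and $C_k=1$ otherwise. In either case $f(b_k)<C_kf(u)+e$ and $g(b_k)\ge C_kg(u)$. Induction on $k$ gives, for $j\geq1$,
$$f(v_{j,L})>B_jf(u)-2^{L+1}e,\qquad f(v_{0,L})<Cf(u)+2^{L+2}e,$$
$$g(v_{j,L})=B_jg(u),\qquad g(v_{0,L})\ge Cg(u).$$
If $\sum_XB_j=C$, the long form of $X$ has $f(\varphi)>f(u)/2-(q+2)2^{L+1}e>0$ and $g(\varphi)\le-g(u)/2<0$. This violates (III). □

## 7. The Refined and the Optimistic Core Are Intractable

We are now ready for the main result.

**Theorem 1.** *Deciding whether a TTG has a non-empty r-core is $\mathrm{NEXP}^{\mathrm{NP}}$-complete, and $\Sigma_2^p$-complete if the input is given in unary. The same holds for the o-core. In all cases, hardness holds for three agents.*

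By Proposition 2 and Lemmas 3 and 4, it suffices to build a three-agent game that has a stable outcome exactly when the system (I)–(III) is solvable. We treat both cores together, setting $h=0$ for the r-core and $h=1$ for the o-core.

In the intended outcome, agent 2 makes small contributions to many coalitions staffed mainly by agent 3. The approximate size of a contribution identifies a variable. The exact contribution and the exact payoff store its values under $f$ and $g$. Agent 1 prevents agent 2 from putting all his spare weight into one coalition, as happens in Proposition 1.

### 7.1 The Construction

**Tokens and labels.** Give each variable five *positive* and five *negative tokens*, and add one *spare* token. Number the tokens $1,\dots,K$. For a form $\varphi$, the token set $D(\varphi)$ contains the first $j$ positive tokens of each variable with coefficient $j>0$, and the first $j$ negative tokens of each variable with coefficient $-j$.

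Let $\tau_c=0$ if $c$ is the first positive token of some $v_{j,L}$ with $1\le j\le q$, let $\tau_c=1$ if it is the first positive token of $z$, and let $\tau_c=2$ otherwise. Set
$$Q=33K,\quad \ell_0=19K,\quad \kappa=3K,\quad E=4\kappa Q,\quad \beta=10QE,\quad H=Q^6.$$
The *label* of token $c$ is
$$\lambda_c=Q\beta\,\big(\tau_c+cH+c^2H^2+\dots+c^5H^5+H^6\big).$$
Put $S=\sum_c\lambda_c$, $\rho=S+\beta$ and $\Omega=2\rho$.

The labels increase with $c$, and $\lambda_K+\beta<2\lambda_1$. After division by $Q\beta$, a sum of at most $Q$ labels has no carries in base $H$. Such a sum therefore determines the number of summands. If there are at most five, it determines the summands themselves, through their power sums. Moreover, a token set $D$ belongs to a long form exactly when $\lambda(D)/(Q\beta)\equiv1\pmod H$.

**Agents.** Put
$$(n_1,n_2,n_3)=(10K,11K,12K),\qquad m_i=Q-n_i,$$
$$(r_1,r_2,r_3)=(K-\beta,\ \rho,\ -S-K),\qquad(\pi_1,\pi_2,\pi_3)=(-\beta,\ \rho,\ -S).$$
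Agent $i$ has weight $w_i=n_iT+r_i$, where $T$ is supplied by Lemma 2. Thus $W=QT$.

**Rules.** Let $\Gamma=\{0,\beta,\lambda_1,\lambda_1+\beta,\dots,\lambda_K,\lambda_K+\beta\}$. Four rules have level above $\ell_0$:

- **R1:** $(m_1-1+h;\ 1-r_1,\ 2\Omega)$.
- **R2:** $(m_1;\ -2\Omega,\ -\kappa)$.
- **R3:** $(m_2-1+h;\ \lambda_K+\beta+\kappa-\rho,\ -\kappa)$.
- **R4:** $(m_2-1+h;\ \beta+\kappa,\ 2\Omega)$.

The others have level $\ell_0$:

- **R5:** $(\kappa,\beta)$, $(-2\Omega,-\rho)$ and $(S+K,S)$.
- **R6:** $(\rho-\beta/2,\ \rho+\beta/2)$.
- **R7:** $(\gamma+\kappa-\rho,\ \gamma'-\kappa-\rho)$ for consecutive elements $\gamma<\gamma'$ of $\Gamma$.
- **R8:** $(\mu-\beta/2,\ \mu+\beta/2)$ with $\mu=2\lambda_c-\rho$, for each token $c$.
- **R9:** for each constraint on a form $\varphi$ that is not long, with $\mu=\lambda(D(\varphi))-\rho$, the rule $(\mu,\mu+\beta/2)$ for kind (I), $(\mu-\beta/2,\mu+\eta)$ for kind (II), and $(\mu,\mu)$ for kind (III). For the long forms, the rule $(\mu,\mu)$ with $\mu=Q\beta k-\rho$, for every integer $k\equiv1\pmod H$ with $0\le Q\beta k\le S$.
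- **R10:** $(\mu+K-2,\ \mu+\beta/2)$ and $(\mu-\beta/2,\ \mu)$ with $\mu=S-\lambda(D)$, for each pair $D$ consisting of a positive and a negative token of the same variable.

The tasks are those given by Lemma 2. For a succinct instance, all numbers have polynomially many bits, and a nondeterministic circuit recognizes R5–R10 by guessing the indices involved. For an explicit instance, $K$ and $\Omega$ are polynomially bounded and all rules can be listed, so the game can be written in unary.

Every rule with $s\le0$ has $t<0$. Lemma 2(c), with $M=Q$ and $y=0$, therefore shows that $U(W)=QT$, and that *the only optimal multiset consists of $Q$ basic tasks*.

### 7.2 Stable Outcomes Yield Solutions

Consider an outcome that is r-stable, and also o-stable if $h=1$. By Lemma 1 it has exactly $Q$ non-zero coalitions, each of weight and value $T$.

Apply Lemma 1 to $J=N\setminus\{i\}$ and $A=\emptyset$. The three rules R5 give $p(J)\ge m_iT-\pi_i$ for $i=1,2,3$. Summed over $i$, both sides equal $2QT$, so $p_i=n_iT+\pi_i$. For an arbitrary $A$, Lemma 1 now reads
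$$U\big((m_i-|A|)T+a_i(A)-r_i\big)\ \le\ (m_i-|A|)T+x_i(A)-\pi_i.\tag{1}$$
Write the argument of $U$ as $mT+y$ and the right-hand side as $mT+y'$, for any integer $m$. By Lemma 2(a), every rule of level at most $m$ satisfies
$$y\ge s\ \Longrightarrow\ y'\ge t.\tag{2}$$

In particular, for a single coalition $c$, (2) holds with $y=a_{ic}-r_i$ and $y'=x_{ic}-\pi_i$ for the rules of level at most $m_i-1$. If $h=1$ and $a_{ic}>0$, it also holds for the listed rules of level $m_i$. Indeed, if $y\geq s$, the other two agents can move all their weight into $c$ and obtain at least $m_iT+t-x_{ic}$, which must not exceed $m_iT-\pi_i$.

**Claim 1.** *Let $\Gamma_1=\{0,T-\beta,T\}$ and $\Gamma_2=\Gamma\cup\{\rho,\rho+\beta,T\}$. For $i\in\{1,2\}$ and each coalition $c$, there is $\bar a_{ic}\in\Gamma_i$ within distance $E$ of both $a_{ic}$ and $x_{ic}$. If $\bar a_{1c}=0$, then $a_{1c}<1$.*

*Proof.* Drop the subscripts and let $y=a-r_i$. We show that either the agent is *overpaid*, meaning $x-a\ge\Omega-K$, or some $\bar a\in\Gamma_i$ has $a<\b{a}+2\kappa$ and $x\ge\bar a-\kappa$. If $\Omega\le y\le T-2\Omega$, he is overpaid by (1) and Lemma 2(b). The remaining cases are as follows.

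For agent 1:

- If $a<1$, take $\bar a=0$.
- If $a\ge1$ and $y<\Omega$, he is overpaid by R1.
- If $T-2\Omega<y<T+\kappa$, then R2, with $m=m_1$, gives $x\ge T-\beta-\kappa$. Take $\bar a=T-\beta$.
- If $y\ge T+\kappa$, the first rule of R5, with $m=m_1$, gives $x\ge T$. Take $\bar a=T$.

For agent 2:

- If $y<\beta+\kappa$, take the least $\bar a\in\Gamma_2$ with $a<\bar a+\kappa$. If $\bar a>0$, then $x\ge\bar a-\kappa$ by R7, R3 or the first rule of R5, according as $\bar a\in\Gamma$, $\bar a=\rho$ or $\bar a=\rho+\beta$.
- If $\beta+\kappa\le y<\Omega$, he is overpaid by R4.
- If $y>T-2\Omega$, the second rule of R5, with $m=m_2$, gives $x\ge T$. Take $\bar a=T$.

Thus $x-a>-3\kappa$ in every coalition. These $Q$ differences sum to $\pi_i-r_i\le0$, so each is less than $3\kappa Q$. Hence the agent is never overpaid, and both $a$ and $x$ are within $4\kappa Q=E$ of $\bar a$. □

**Claim 2.** *Each token $c$ has exactly one coalition with $\bar a_2=\lambda_c$, and agent 1 contributes less than $1$ to it.*

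*Proof.* For $i\in\{1,2\}$, the numbers $\bar a_{ic}$ sum to within $QE=\beta/10$ of $w_i$. Since $T\ge4Q\Omega$, exactly one coalition $c_0$ has $\bar a_{1c_0}=T-\beta$. For the same reason, the numbers $\bar a_{2c}$ other than $T$, which are multiples of $\beta$, sum to exactly $\rho$.

The coalition $c_0$ has weight $T$, so $\bar a_{2c_0}\in\{0,\beta\}$. If $\bar a_{2c_0}=0$, then both $a_{3c_0}$ and $x_{3c_0}$ are within $2E$ of $\beta$. For $i=3$ and $A=\{c_0\}$, both $y$ and $y'$ are then within $2E+K<\beta/2$ of $\rho$, contradicting R6. So $\bar a_{2c_0}=\beta$.

The other numbers $\bar a_{2c}\ne T$ sum to $S$, so they lie in $\Gamma$. There are fewer than $Q$ of them, each is $0$ or $\beta$ modulo $Q\beta$, and $Q\beta$ divides $S$. Hence each is zero or a label, and exactly $K$ are labels. Two coalitions with the same label would violate R8 for $i=2$. Finally, a coalition with a label leaves room only for $\bar a_1=0$. □

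Identify each token with its coalition, and put $\varepsilon_c=a_{2c}-\lambda_c$ and $\xi_c=x_{2c}-\lambda_c$. For a token set $D$, (2) applies with $i=2$, $m=m_2-|D|\geq\ell_0$ and
$$y=\lambda(D)-\rho+\varepsilon(D),\qquad y'=\lambda(D)-\rho+\xi(D).$$
Both $|\varepsilon(D)|$ and $|\xi(D)|$ are at most $KE<\beta/2$. So R9 says that all constraints hold with $\varepsilon(D(\varphi))$ in place of $f(\varphi)$, and $\xi(D(\varphi))$ in place of $g(\varphi)$.

Next, let $D$ be a pair from R10. Then (2) applies with $i=3$, $m=m_3$ and
$$y=\mu+K-\varepsilon(D)-a_1(D),\qquad y'=\mu-\xi(D)-x_1(D),$$
both of which differ from $\mu$ by less than $\beta/2$. The first rule of R10 gives $\varepsilon(D)>2-a_1(D)>0$, and the second gives $\xi(D)\le0$.

For each variable $v$, let $f(v)$ be the minimum of $\varepsilon_c$, and $g(v)$ the maximum of $\xi_c$, over its positive tokens. Its negative tokens then have $\varepsilon_c\ge-f(v)$ and $\xi_c\le-g(v)$. Consequently $f(\varphi)\le\varepsilon(D(\varphi))$ and $g(\varphi)\ge\xi(D(\varphi))$ for every form. Thus $(f,g)$ solves the system.

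### 7.3 Solutions Yield Stable Outcomes

Let $(f,g)$ be a solution with $|g|\le2$, and choose $\theta>0$ small and $\delta>0$ much smaller. For a positive or negative token $c$ of a variable $v$, put
$$\varepsilon_c=\pm\theta f(v)+2\delta,\qquad\xi_c=\pm g(v),$$
with the sign of the token. The spare token has $\xi_c=0$, and its $\varepsilon_c$ is chosen so that $\sum_c\varepsilon_c=K\delta$. Note that $\sum_c\xi_c=0$.

We may assume that $K\delta<1$ and $\sum_c|\varepsilon_c|<1$, and that $\varepsilon(D(\varphi))<0$ for each of the finitely many forms in the system with $f(\varphi)<0$. Define an outcome as follows.

| Coalition | Contributions | Payoffs |
|---|---|---|
| token $c$ | $(1-\delta,\ \lambda_c+\varepsilon_c,\ T-1+\delta-\lambda_c-\varepsilon_c)$ | $(0,\ \lambda_c+\xi_c,\ T-\lambda_c-\xi_c)$ |
| $c_0$ | $(T-\beta+K\delta,\ \beta-K\delta,\ 0)$ | $(T-\beta,\ \beta,\ 0)$ |

In addition, the three agents perform $n_1-1$, $n_2$ and $n_3-K$ basic tasks on their own. This uses exactly the weights $w_i$, and gives $p_i=n_iT+\pi_i$.

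Suppose that $J$ has a profitable r-deviation (if $h=0$) or o-deviation (if $h=1$). The outcome is optimal, so $I=N\setminus J$ is non-empty. Let $A$ be the set of coalitions containing a non-deviator from which $J$ obtains a positive amount. Collect the tasks performed by these coalitions and by the deviators' own coalitions. This multiset has size at most $w(J)+a_I(A)$ and utility greater than $p(J)+x_I(A)$.

Write these two bounds as $MT+y$ and $MT+y'$. Let $D$ be the set of tokens in $A$, and let $\sigma=1$ if $c_0\in A$ and $\sigma=0$ otherwise. Then $y$, $y'$ and their *nominal value* $\nu$ are obtained by adding the rows $i\in I$ of the following table.

| $i$ | $\nu$ | $y-\nu$ | $y'-\nu$ |
|---|---|---|---|
| 1 | $(1-\sigma)\beta$ | $\lvert D\rvert(1-\delta)-K+\sigma K\delta$ | $0$ |
| 2 | $\lambda(D)+\sigma\beta-\rho$ | $\varepsilon(D)-\sigma K\delta$ | $\xi(D)$ |
| 3 | $S-\lambda(D)$ | $K-\lvert D\rvert(1-\delta)-\varepsilon(D)$ | $-\xi(D)$ |

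In all cases $M\le Q$, the number $\nu$ is a multiple of $\beta$ with $|\nu|\le\rho$, and
$$|y-\nu|<\kappa,\qquad|y'-\nu|<\kappa.\tag{3}$$
Also, $\nu=0$ implies $y'=0$: if exactly one of the agents 2 and 3 lies in $I$, then $\nu=0$ forces $D$ to contain all tokens.

We apply Lemma 2(c). If the multiset consists of $M$ basic tasks, then $y\ge0$. Hence $\nu\ge0$ and $y'\ge0$, so there is no gain. The multiset must therefore fire a rule with
$$y\ge s\quad\text{and}\quad y'<t.\tag{4}$$
A single deviator cannot form a coalition of weight above $w_3+T<(\ell_0-1)T$. So $I=\{i\}$ for some $i$. It remains to exclude (4) for each rule.

**Rules R1–R4.** The multiset consists of one large task and $M-\ell$ basic tasks. All but at most $h$ coalitions in $A$ perform basic tasks, so $M-\ell\ge|A|-h$. Call a coalition in $A$ *light* if agent $i$ contributes less than $T/2$ to it. Then $M=m_i+|A|-k$, where $k$ is the number of light coalitions, and so
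$$k\le m_i-\ell+h.$$
Hence R1 and R2 require $i=1$, while R3 and R4 require $i\in\{1,2\}$.

For R1 we get $|D|\le1$, so $y\le1-\delta-r_1<s$. For R2, and for R3 with $i=1$, we have $y'\ge0>t$. For R3 with $i=2$ we get $k\le1$, so $\nu\le\lambda_K-\rho$ and $y<s$. For R4 we have $\nu\le\beta$, so $y<s$.

**Rules R5 and R6.** If $y\ge\kappa$, then either $\nu\ge2\beta$, or $i=1$ and $y'=\beta$. In both cases $y'\geq\beta$. Next, $\nu\ge-\rho$, with equality only if $i=2$ and $D=\emptyset$, so always $y'\ge-\rho$. Finally, $\nu\le S$, with equality only if $i=3$ and $D=\emptyset$, in which case $y'=S$. These facts exclude the three rules R5. The bound $\nu\le S$ also excludes R6.

**Rule R7.** The number $\nu+\rho$ either lies in $\Gamma$ or exceeds all its elements. By (3), $y\ge s$ implies $\nu+\rho>\gamma$. Hence $\nu+\rho\ge\gamma'$ and $y'>t$.

**Rules R8–R10.** Here $s$ and $t$ are within $\beta/2$ of a multiple $\mu$ of $\beta$, so (3) and (4) force $\nu=\mu$.

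For R8 and R9, $\mu$ is negative and congruent to $-\beta$ modulo $Q\beta$. Thus $i=2$, $\sigma=0$ and $\lambda(D)=\mu+\rho$. For R8 this is impossible, because $D$ has no repeated token. For R9 it means that $D=D(\varphi)$ for a form $\varphi$ that carries the corresponding constraint. Then $y=\mu+\varepsilon(D)$ and $y'=\mu+g(\varphi)$, so that constraint excludes (4).

For R10 we have $\mu>\beta$, so $i=3$ and $D$ is the pair in question. Since $\varepsilon(D)=4\delta$ and $\xi(D)=0$, we get $y=\mu+K-2-2\delta$ and $y'=\mu$. This excludes both rules.

No profitable deviation exists, and Theorem 1 is proved. □

**Remark 1.** Zick et al. (2014, 2019) use a version of the o-core in which deviators may only withdraw weight from coalitions with non-deviators. The construction with $h=0$ covers this version too. Such a coalition can never perform a large task, so Section 7.3 applies unchanged, and Section 7.2 uses only r-stability.

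### 7.4 Consequences

**Corollary 1.** *The following hold unconditionally, for both the r-core and the o-core of three-agent TTGs.*

1. *For some $\epsilon>0$, no algorithm decides non-emptiness in time $2^{n^\epsilon}$, where $n$ is the input length.*
2. *Non-emptiness is in neither $\Sigma_2^p$ nor $\Pi_2^p$.*
3. *There are games of length $\mathrm{poly}(k)$ that have stable outcomes, all of which contain at least $2^k$ pairwise different coalitions.*

*Proof.* The first statement follows from EXP-hardness and the time hierarchy theorem. If the second failed, $\mathrm{NEXP}^{\mathrm{NP}}$ would equal EXP and so be closed under complement. It would then lie in $\Sigma_2^p$, contradicting the nondeterministic time hierarchy theorem relative to an NP oracle. For the third, apply Claim 2 to the succinct "yes"-instance with $q=2^k$, $L=1$, all $B_j=0$ and pattern $1$. □

A Bondareva–Shapley criterion states that every collection of polynomial size, from an efficiently recognizable family, satisfies an inequality among values of $U$. Any such criterion is a $\Pi_2^p$ condition. Part 2 shows that none can characterize the games with a non-empty r-core or o-core.

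## 8. Comparison with the Conservative and the Non-Overlapping Core

The c-core of a TTG is non-empty exactly when the classical game $J\mapsto U(w(J))$ has a non-empty core (Chalkiadakis et al., 2010, proof of Theorem 9). This keeps the problem within the polynomial hierarchy.

**Theorem 2.** *Deciding whether a TTG has a non-empty c-core is $\Delta_2^p$-complete, even with three agents.*

*Proof.* Compute $U(W)$ by binary search with an NP oracle. By the Bondareva–Shapley theorem, emptiness is then certified by a balanced collection of at most $|N|$ sets, with a multiset of tasks for each, whose weighted utility exceeds $U(W)$. One more query decides whether such a certificate exists.

For hardness, read the assignments of a Boolean formula with $k$ variables as binary numbers. Deciding whether the largest satisfying assignment exists and is odd is $\Delta_2^p$-complete (Krentel, 1988). Apply Lemma 2 with $Q=30$, $\ell_0=20$ and $\Omega=2^k+3$. The rules are $(-2,0)$, $(1,1)$, the rule $(1,\alpha+2)$ for each satisfying assignment $\alpha$, and the rule $(0,\alpha+2)$ for each odd one. The weights are $10T-1$, $10T-1$ and $10T+2$.

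Let $F_1$ be the largest $\alpha+2$ over satisfying assignments, or $1$ if there is none. Let $F_0$ be the largest $\alpha+2$ over odd satisfying assignments, or $0$ if there is none. By Lemma 2, the three pairs have values $20T+F_1$, $20T+F_1$ and $20T$, and $U(W)=30T+F_0$. A superadditive three-player game has a non-empty core exactly when the values of the pairs sum to at most twice the value of $N$. Here this means $F_1\le F_0$, which holds exactly for the "yes"-instances. □

Now forbid overlaps and allow a single task type, of utility $1$. This gives weighted voting games with coalition structures. An outcome partitions the agents, and it is in the core if every set whose weight reaches the quota is paid at least $1$. Elkind et al. (2008) conjectured that non-emptiness is hard even for unary weights, and Chalkiadakis et al. (2010) point to this conjecture as evidence that overlaps make the problem easier. We know of no earlier proof.

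**Theorem 3.** *Core non-emptiness for weighted voting games with coalition structures is NP-complete for unary weights.*

*Proof.* For unary weights, a given outcome can be verified in polynomial time (Elkind et al., 2008). For hardness we use exact cover by 3-sets with elements $1,\dots,3k$, each in exactly three of the $3k$ triples. This problem is NP-complete (Gonzalez, 1985).

Put $R=3(3k)^3$. We describe weights by seven digits, in a base exceeding $R$ plus the sum of all digits of all agents. The agents are

- one *marked* copy $(1,0,0,1,e,e^2,e^3)$ and two *unmarked* copies $(1,0,0,0,e,e^2,e^3)$ of each element $e$;
- an agent $(0,1,0,0,R-\sum e,R-\sum e^2,R-\sum e^3)$ for each triple, with sums over its elements;
- $k$ fillers $(0,0,1,0,0,0,0)$ and $2k$ fillers $(0,0,1,3,0,0,0)$.

The quota is $\vartheta=(3,1,1,3,R,R,R)$. A set has weight exactly $\vartheta$ if and only if it consists of a triple, one copy of each of its elements, and a filler, where either all copies are marked and the filler is of the first kind, or none is marked and the filler is of the second kind.

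For each triple, spread mass $1/3$ uniformly over its marked sets and mass $2/3$ over its unmarked sets. This covers each agent with total mass $1$. Hence $W=3k\vartheta$, and every core outcome pays at least $3k$ in total. A core outcome must therefore partition the agents into $3k$ sets of weight exactly $\vartheta$, and the marked sets give an exact cover. Conversely, an exact cover yields such a partition, and the payoffs $w_i/\vartheta$ are in the core. □

For unary inputs, then, the effect of overlaps depends on the reaction to deviations. Non-emptiness is NP-complete without overlaps, polynomial under the conservative reaction, and $\Sigma_2^p$-complete under the two more lenient ones.

## 9. Conclusions and Future Work

We have determined the complexity of deciding whether a threshold task game has a stable outcome, for all three cores and both input encodings. The refined and the optimistic core are provably intractable with three agents and one resource. They admit no balancedness criterion with short certificates, and their outcomes may have to be exponentially large.

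Several questions remain. We do not know the complexity of the o-core for two agents, to which Proposition 1 does not apply. Our games use an unbounded number of task types, so it is natural to ask what happens when this number is fixed. Finally, the reduction relies on exact comparisons of contributions and payoffs, and it says nothing about stability up to a constant relative error. Approximate versions of the two lenient cores may well have short descriptions and efficient algorithms.
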